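\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\gen}{gen}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title[Differential transcendence of $q$-grammars]{Differential transcendence of $q$-derivative grammars and nonlinear $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating functions of Sch\"utzenberger's grammars are algebraic, and those of Chen's grammars are differentially algebraic. The $q$-derivative grammars of Han, Ji and Xiong lead instead to nonlinear $q$-difference equations. We prove a dichotomy for such equations. Let $q$ be transcendental, and let a formal Laurent series $f$ satisfy
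\[
f(q^mu)=R\bigl(u,f(u),f(qu),\dots,f(q^{m-1}u)\bigr),
\]
where $R$ is a rational function. Then $f$ is rational, or it satisfies no algebraic differential equation. The order $m$ and the degree of $R$ are arbitrary. The linear case is a theorem of Adamczewski, Dreyfus and Hardouin, and the autonomous case of order one goes back to Ritt. The statement fails whenever $q$ is an algebraic integer. We also prove algebraic independence of solutions attached to independent values of $q$, and a divisibility criterion for implicit equations. These results determine when the generating function of an explicit $q$-grammar has a classical closed form. Finally, we show that the $q$-Andr\'e I generating function is not a rational expression in $q$-holonomic series.
\end{abstract}
\maketitle

\section{Introduction}

A grammar predicts the nature of a generating function. An unambiguous context-free grammar gives an algebraic series \cite{CS}. A finite polynomial grammar in the sense of Chen \cite{Chen93} gives a solution of a system of polynomial differential equations, and the grammatical calculus often integrates this system by elementary or elliptic functions; see \cite{Chen26,Dumont}. Han, Ji and Xiong \cite{HJX} recently constructed $q$-derivative grammars, or $q$-grammars. One of their basic problems is to find closed forms for the resulting generating functions. They obtained such forms for the $q$-Eulerian and $q$-Roselle polynomials, and recurrences for the $q$-Andr\'e polynomials.

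Our aim is to locate these generating functions in the usual hierarchy of rational, algebraic, D-finite and differentially algebraic series. This is a question about nonlinear $q$-difference equations, a subject that starts with Poincar\'e \cite{Poincare}. We show that for transcendental $q$ the hierarchy collapses: \emph{a series that satisfies a rational recurrence in $f(u),f(qu),f(q^2u),\dots$ is either rational or differentially transcendental.} This is Theorem~\ref{thm:main}. Ritt \cite{Ritt} treated the equation $f(qu)=R(f(u))$, and Adamczewski, Dreyfus and Hardouin \cite{ADH} treated linear equations of every order. We know of no earlier result of this kind for general nonlinear equations of higher order. Appendix~\ref{sec:overview} reviews the literature.

The proof in the linear case rests on the Galois group of the equation, which is not available here. We use the coefficients of $f$ instead, regarded as algebraic functions of $q$. A differential equation allows them to have poles only at places of bounded degree. A $q$-difference equation allows poles only at the roots of certain lacunary polynomials. Only finitely many places meet both conditions. At a pole of $q$, the recurrence continues $f$ meromorphically to the whole line, and the product formula then forces $f$ to be rational.

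Section~\ref{sec:statements} contains the definitions and the main statements. Section~\ref{sec:found} studies the poles of the coefficients, and Section~\ref{sec:rational} completes the proofs. In Section~\ref{sec:grammar} we apply the results to $q$-grammars. Section~\ref{sec:andre} shows that the $q$-Andr\'e I polynomials have no closed form of the type found for the $q$-Eulerian polynomials.

Two cases remain open. For equations that are nonlinear in both extreme shifts, we obtain a necessary condition for differential algebraicity (Theorem~\ref{thm:L}), but no dichotomy. We also do not know whether Theorem~\ref{thm:main} holds when $q$ is algebraic but not an algebraic integer.

\section{$q$-Difference equations}\label{sec:statements}

Throughout, $K$ and $\KK$ are fields of characteristic zero. For $f\in K((u))$ and $q\in K^*$ we write
\[
\sigma f(u)=f(qu),\qquad \delta f(u)=uf'(u).
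\]

\subsection{Definitions}

\begin{Definition}
Let $f\in K((u))$.
\begin{itemize}
\item $f$ is \emph{$q$-algebraic} if $f,\sigma f,\sigma^2f,\dots$ are algebraically dependent over $K(u)$.
\item $f$ is \emph{$q$-explicit} if, for some $m\ge1$,
\begin{equation}\label{eq:explicit}
\sigma^mf\in K(u)\bigl(f,\sigma f,\dots,\sigma^{m-1}f\bigr).
\end{equation}
\item $f$ is \emph{differentially algebraic} over a subring $A$ of $K((u))$ if the series $f,\delta f,\delta^2f,\dots$ are algebraically dependent over $A$. Otherwise it is \emph{differentially transcendental} over $A$. When no ring is named, $A=K(u)$.
\end{itemize}
\end{Definition}

A $q$-explicit or $q^{-1}$-explicit series is $q$-algebraic. Systems of equations reduce to \eqref{eq:explicit} by the next lemma.

\begin{Lemma}\label{lem:fg}
Let $L\subset K((u))$ be a finitely generated extension of $K(u)$ with $\sigma L\subset L$. Then every element of $L$ is $q$-explicit.
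\end{Lemma}

\begin{proof}
A subextension of a finitely generated field extension is finitely generated. Hence, for $f\in L$, the increasing chain of fields $K(u)(f,\dots,\sigma^jf)$ is eventually constant.
\end{proof}

\subsection{Main theorems}

\begin{Theorem}\label{thm:main}
Let $q\in K$ be transcendental over $\QQ$, and let $f\in K((u))$ be $q$-explicit. Then either $f\in K(u)$, or $f$ is differentially transcendental.
\end{Theorem}

The next theorem allows several series and further dilations. Theorem~\ref{thm:main} is the case $r=1$, $\Lambda=\{1\}$.

\begin{Theorem}\label{thm:indep}
Let $q_1,\dots,q_r\in K$ be algebraically independent over $\QQ$. For each $i$, let $f_i\in K((u))\setminus K(u)$ be $q_i$-explicit. Let $\Lambda\subset K^*$ be a torsion-free group of algebraic numbers. Then the series
\[
(\delta^jf_i)(\lambda u),\qquad 1\le i\le r,\quad j\ge0,\quad \lambda\in\Lambda,
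\]
are algebraically independent over $K(u)$.
\end{Theorem}

In enumeration, $q$ is an indeterminate and $K=\KK(q)$. We can then allow many more coefficients in the differential equation. Let $\cL$ be the ring of all series
\begin{equation}\label{eq:L}
\sum_{n\ge0}\frac{b_n(q)}{\Delta(q)^{n+1}}\,u^n,\qquad b_n,\Delta\in\KK[q],\quad \Delta\ne0,\quad \deg b_n=O(n).
\end{equation}
This ring contains $\KK(q)[u]$. It also contains $g(c(q)u)$ for \emph{every} $g\in\KK[[u]]$ and every $c\in\KK(q)$.

\begin{Theorem}\label{thm:L}
Let $f\in\KK(q)[[u]]$ be $q$-algebraic, and suppose that $f$ is differentially algebraic over $\cL$. Then $f\in\cL$. If moreover $f$ is $q$-explicit or $q^{-1}$-explicit, then $f\in\KK(q,u)$.
\end{Theorem}

Theorem~\ref{thm:main} has the following consequence for systems. It covers the Poincar\'e functions of rational maps in any number of variables.

\begin{Corollary}\label{cor:system}
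Let $q\in K$ be transcendental over $\QQ$. Let $Y\in K((u))^N$ satisfy $Y(qu)=\Phi(u,Y(u))$, where $\Phi$ is a rational map whose denominators do not vanish at $(u,Y(u))$. Put $L=K(u)(Y,\delta Y,\delta^2Y,\dots)$.
\begin{itemize}
\item[(a)] Every differentially algebraic element of $L$ lies in $K(u)$.
\item[(b)] A differentially algebraic series that is algebraic over $L$ is algebraic over $K(u)$.
\end{itemize}
\end{Corollary}

\begin{proof}
Since $\sigma$ and $\delta$ commute, each field $K(u)(Y,\dots,\delta^jY)$ is stable under $\sigma$. Part (a) follows from Lemma~\ref{lem:fg} and Theorem~\ref{thm:main}.

For (b), extend $\delta$ to an algebraic closure of $L$. The extension is unique, so it commutes with the automorphisms over $L$. The conjugates of the series are therefore differentially algebraic, and so are the coefficients of its minimal polynomial over $L$. Now apply (a).
\end{proof}

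\subsection{Examples}
The following examples explain the hypotheses.

\begin{Example}
Let $q\ne0$ be an algebraic integer, say $q^m=\sum_{j<m}c_jq^j$ with $c_j\in\ZZ$. Then $f=e^u$ satisfies
\[
f(q^mu)=\prod_{j<m}f(q^ju)^{c_j}.
\]
Thus the conclusion of Theorem~\ref{thm:main} fails for every nonzero algebraic integer $q$. This phenomenon does not occur for linear equations when $q$ is not a root of unity.
\end{Example}

\begin{Example}
The series $f=\sqrt{1-u}$ satisfies $(1-u)f(qu)^2=(1-qu)f(u)^2$. It is differentially algebraic and not rational. Thus ``$q$-explicit'' cannot be replaced by ``$q$-algebraic'' in Theorem~\ref{thm:main}.
\end{Example}

\section{Poles of the coefficients}\label{sec:found}

In this section we show that a differential equation and a $q$-difference equation, taken together, confine the poles of the coefficients to a finite set. Subsection~\ref{sub:rec} derives a recurrence from either kind of equation. Subsection~\ref{sub:tame} applies it to differential equations, and Subsection~\ref{sub:res} applies it to $q$-difference equations.

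\subsection{A recurrence for the coefficients}\label{sub:rec}
For differential equations, the following computation goes back to Hurwitz \cite{Hurwitz}.

\begin{Lemma}\label{lem:rec}
Let $A$ be a ring with $K[u]\subset A\subset K[[u]]$. Let $\theta_1,\dots,\theta_r$ act on $K[[u]]$ coefficientwise by $\theta_iu^n=e_i(n)u^n$, where $e_i(n)\in K$. Let $f=\sum a_nu^n$, and suppose that $\theta_1f,\dots,\theta_rf$ are algebraically dependent over $A$. Then there are an integer $s\ge0$ and elements $c_1,\dots,c_r\in K$, not all zero, with the following property. Put
\[
I(n)=c_1e_1(n)+\dots+c_re_r(n).
\]
For every $N>s$ there is a finite set $\mathcal B\subset A$ such that, for all $n>N$, the element $-I(n)a_n$ is a finite sum of terms
\begin{equation}\label{eq:term}
\varepsilon\cdot[u^j]B\cdot a_{n_1}\cdots a_{n_p}.
\end{equation}
Here $B\in\mathcal B$, $p\ge0$, $\varepsilon$ is a product of values of the $e_i$, and
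\begin{equation}\label{eq:indices}
N<n_1,\dots,n_p<n,\qquad j+n_1+\dots+n_p=n+s.
\end{equation}
\end{Lemma}

\begin{proof}
Write $\theta f=(\theta_1f,\dots,\theta_rf)$. Choose a nonzero polynomial $F$ over $A$, of least total degree, with $F(\theta f)=0$. Since the characteristic is zero, the series $(\partial_iF)(\theta f)$ are not all zero. Let $s$ be the least of their orders, and put $c_i=[u^s](\partial_iF)(\theta f)$.

Write $f=f_0+g$ with $f_0=\sum_{n\le N}a_nu^n$. Taylor's formula gives
\[
0=\sum_\alpha B_\alpha\,(\theta g)^\alpha,\qquad B_\alpha=\frac{1}{\alpha!}(\partial^\alpha F)(\theta f_0)\in A .
\]
We extract the coefficient of $u^{n+s}$, and take for $\mathcal B$ the set of the $B_\alpha$.

The coefficient of $\theta_ig$ in this identity agrees with $(\partial_iF)(\theta f)$ modulo $u^{N+1}$. It is therefore $c_iu^s+O(u^{s+1})$. So the linear terms contribute $I(n)a_n$, together with terms in which $n_1<n$. In a term with $p\ge2$, every index is at most $n+s-(N+1)$, which is less than $n$.
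\end{proof}

\begin{Corollary}\label{cor:fg}
If $q$ is not a root of unity, then the coefficients of a $q$-algebraic power series lie in a finitely generated subfield of $K$.
\end{Corollary}

\begin{proof}
Take $A=K[u]$, and take powers of $\sigma$ for the $\theta_i$. Then $I(n)=J(q^n)$ for a nonzero polynomial $J$. Hence $I(n)\ne0$ for large $n$, and Lemma~\ref{lem:rec} determines $a_n$ from the earlier coefficients.
\end{proof}

\subsection{Tame series}\label{sub:tame}
For the rest of this section we fix fields
\begin{equation}\label{eq:setting}
k_0=\QQ(t_1,\dots,t_d)\subset k_0(q)\subset k,
\end{equation}
where $d\ge0$, the elements $t_1,\dots,t_d,q$ are algebraically independent, and $k$ is finite over $k_0(q)$. Thus $k$ is a function field in one variable over $k_0$.

A \emph{place} is a normalized discrete valuation $v$ of $k$ that is trivial on $k_0$. Its degree $\deg v$ is the degree of its residue field over $k_0$. Each $a\in k^*$ has finitely many zeros and poles, and satisfies the product formula
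\begin{equation}\label{eq:product}
\sum_v \deg v\cdot v(a)=0 .
\end{equation}
A \emph{constant} is an element of $k$ that is algebraic over $k_0$. The constants form a field, which embeds in every residue field.

\begin{Definition}
A series $\sum a_nu^n\in k[[u]]$ is \emph{tame} if it satisfies the following two conditions.
\begin{itemize}
\item[(T1)] For each place $v$ there is a number $C_v$ such that $v(a_n)\ge-C_v(n+1)$ for all $n$.
\item[(T2)] There is a number $D$ such that $v(a_n)\ge0$ for all $n$ whenever $\deg v>D$.
\end{itemize}
\end{Definition}

The tame series form a ring $\cT$ containing $k[u]$. This ring is stable under $\delta$, and under $u\mapsto\lambda u$ for every nonzero constant $\lambda$.

We use the Skolem--Mahler--Lech theorem \cite{Lech} in the following form. In a field of characteristic zero, let $\lambda_1,\dots,\lambda_r$ be nonzero elements such that $\lambda_i/\lambda_j$ is not a root of unity for $i\ne j$. If the polynomials $p_i$ are not all zero, then $\sum_i p_i(n)\lambda_i^n$ vanishes for only finitely many integers $n\ge0$.

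\begin{Proposition}\label{prop:tame}
Let $\Lambda\subset k^*$ be a torsion-free group of constants, and let $f\in k[[u]]$. If the series $(\delta^jf)(\lambda u)$, with $j\ge0$ and $\lambda\in\Lambda$, are algebraically dependent over $\cT$, then $f$ is tame.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:rec} with $A=\cT$. The eigenvalues $n^j\lambda^n$ are constants, and
\[
I(n)=\sum_{j,\lambda}c_{j,\lambda}\,n^j\lambda^n
\]
for a finite family of elements $c_{j,\lambda}\in k$, not all zero.

\smallskip\noindent{\bf Condition (T1).}
Fix $v$, and let $\mu$ be the least of the numbers $v(c_{j,\lambda})$. Divide $I(n)$ by an element of valuation $\mu$ and pass to the residue field. The Skolem--Mahler--Lech theorem shows that $v(I(n))=\mu$ for all large $n$. Choose $N>s$ so that this holds for all $n>N$. Choose $C_1\ge0$ such that $v([u^j]B)\ge-C_1(j+1)$ for all $B\in\mathcal B$ and all $j$. Put
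\[
C=|\mu|+(N+s+2)C_1 .
\]
We prove by induction that
\begin{equation}\label{eq:growth}
v(a_n)\ge-C(n-N)\qquad(n>N).
\end{equation}

Consider a term \eqref{eq:term}, and set
\[
\ell=(n-N)-\sum_{i=1}^p(n_i-N)=j+(p-1)N-s .
\]
If $p=0$, then $\ell=n-N$. If $p=1$, then $\ell=n-n_1$. If $p\ge2$, then $\ell\ge N-s$. In every case $\ell\ge1$, and
\[
j+1\le\ell+N+s+1\le(N+s+2)\ell .
\]
By the induction hypothesis, the valuation of the term is at least
\[
-C_1(j+1)-C(n-N-\ell)\ \ge\ -C(n-N)+|\mu|\,\ell .
\]
Division by $I(n)$ lowers the valuation by at most $|\mu|$. This proves \eqref{eq:growth}, and hence (T1).

\smallskip\noindent{\bf Condition (T2).}
Now fix one $N>s$ such that $I(n)\ne0$ for all $n>N$. The pole divisor of $I(n)$ is bounded by a divisor that depends only on the $c_{j,\lambda}$. By \eqref{eq:product}, the zeros of the elements $I(n)$, $n>N$, have bounded degree.

Consequently, if $\deg v$ is large enough, then $v(I(n))\le0$ for all $n>N$. Moreover, $a_0,\dots,a_N$ and all coefficients of the series in $\mathcal B$ are integral at $v$. Lemma~\ref{lem:rec} then gives $v(a_n)\ge0$ for all $n$, by induction.
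\end{proof}

\subsection{Common poles}\label{sub:res}
A tame series may still have poles at infinitely many places. A $q$-difference equation rules this out. We need an elementary finiteness lemma; over number fields, results of this kind are due to Lenstra \cite{Lenstra}. Write $t=(t_1,\dots,t_d)$.

\begin{Lemma}\label{lem:lacunary}
Let $\mathcal C\subset\ZZ[t]$ be a finite set and let $D\ge1$. Only finitely many monic polynomials in $k_0[X]$ of degree at most $D$ divide some nonzero polynomial with all its coefficients in $\mathcal C\cup\{0\}$.
\end{Lemma}

\begin{proof}
Let $H$ be a polynomial with such coefficients, of degree $h\ge1$ and with leading coefficient $b$. Let $M$ be a monic factor of $H$ of degree $e\le D$. The polynomial $\widetilde H=b^{h-1}H(X/b)$ is monic over $\ZZ[t]$. By Gauss's lemma, its monic factor $\widetilde M=b^eM(X/b)$ also has coefficients in $\ZZ[t]$.

Specialize $t$ to a point $\tau\in\mathbb C^d$ with $b(\tau)\ne0$. By Cauchy's bound, every root of the specialization of $\widetilde H$ has modulus at most
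\[
\beta(\tau)=2\sum_{c\in\mathcal C}|c(\tau)| .
\]
So each coefficient of $\widetilde M$ has modulus at most $(1+\beta(\tau))^D$ at $\tau$. By continuity this holds on all of $\mathbb C^d$. The bound has polynomial growth and does not depend on $H$. Cauchy's inequalities therefore leave only finitely many integer polynomials for each coefficient of $\widetilde M$. There are also only finitely many choices of $b$.
\end{proof}

\begin{Proposition}\label{prop:finite}
Let $f=\sum a_nu^n\in k[[u]]$ be tame and $q$-algebraic. Then there is a finite set $S$ of places such that $v(a_n)\ge0$ for all $n$ and all $v\notin S$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:rec} with $A=k[u]$ and with powers of $\sigma$. Then $I(n)=J(q^n)$, where $J\in k[T]$ is nonzero. Since $k$ is finite over $k_0(q)$, there are nonzero polynomials $J^*\in\ZZ[t][X,T]$ and $J_1\in k[T]$ with
\[
J^*(q,T)=J(T)\,J_1(T).
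\]
Fix $N>\max(s,\deg_XJ^*)$. Let $S_0$ be the finite set of poles of the following elements: $q$, the coefficients $a_0,\dots,a_N$, and the coefficients of $J_1$ and of the polynomials in $\mathcal B$.

Suppose that $v\notin S_0$ is a pole of some $a_n$, and take the least such $n$. Then $n>N$, and every term \eqref{eq:term} is integral at $v$. Hence $v(J(q^n))>0$, and so $v(J^*(q,q^n))>0$. Thus the residue of $q$ at $v$ is a root of $J^*(X,X^n)$.

Since $n>\deg_XJ^*$, distinct monomials of $J^*$ give distinct powers of $X$. So $J^*(X,X^n)$ is nonzero, and its coefficients lie in a fixed finite set. By (T2), the residue of $q$ has degree at most $D$ over $k_0$. Lemma~\ref{lem:lacunary} leaves only finitely many possibilities for its minimal polynomial $M$. Finally, $v$ is a zero of $M(q)\in k^*$, so each $M$ accounts for finitely many places.
\end{proof}

\section{A rationality criterion}\label{sec:rational}

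We first prove that a tame $q$-explicit series is rational, and then deduce the theorems of Section~\ref{sec:statements}. The last step of the next proof is the Hankel determinant argument of Borel and Dwork \cite{Dwork}, carried out over the function field $k$.

\begin{Proposition}\label{prop:rational}
In the setting \eqref{eq:setting}, a tame $q$-explicit series $f\in k[[u]]$ belongs to $k(u)$.
\end{Proposition}

\begin{proof}
Write $f=\sum a_nu^n$ and $|a|_v=\exp(-\deg v\cdot v(a))$. Since $q$ is not a constant, it has a pole $w$. Thus $|q|_w>1$. By Proposition~\ref{prop:finite} and (T1), there are a finite set $S$ of places containing $w$, and a number $C\ge1$, such that for all $n$
\begin{equation}\label{eq:bounds}
|a_n|_v\le C^{n+1}\quad(v\in S),\qquad |a_n|_v\le1\quad(v\notin S).
\end{equation}

\smallskip\noindent{\bf Step 1. Meromorphic continuation.}
Let $k_w$ be the completion of $k$ at $w$. For $r\in|k_w^*|_w$, let $\mathcal O_r$ be the ring of series $\sum b_nu^n\in k_w[[u]]$ with $|b_n|_wr^n\to0$. Let $\mathcal M_r\subset k_w((u))$ be its field of fractions. These fields contain $k(u)$ and decrease as $r$ increases. Moreover,
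\[
g\in\mathcal M_r\iff \sigma g\in\mathcal M_{r/|q|_w}.
\]

By \eqref{eq:bounds}, $f\in\mathcal M_r$ for some $r$. Whenever $f\in\mathcal M_r$, the series $f,\sigma f,\dots,\sigma^{m-1}f$ all lie in the field $\mathcal M_{r/|q|_w^{m-1}}$. By \eqref{eq:explicit}, so does $\sigma^mf$. This means that $f\in\mathcal M_{r|q|_w}$. It follows that $f\in\mathcal M_r$ for every $r$.

By the Weierstrass preparation theorem \cite{BGR}, a nonzero element of $\mathcal O_r$ is a unit times a polynomial. So for every $r$ there is a nonzero $h\in k_w[u]$ with $hf\in\mathcal O_r$. As $f$ is a power series, we may remove a power of $u$ from $h$ and assume that $h(0)=1$.

\smallskip\noindent{\bf Step 2. Hankel determinants.}
Let $H_n=\det(a_{i+j})_{0\le i,j\le n}$. By \eqref{eq:bounds},
\[
\log|H_n|_v\le(n+1)^2\log C\quad(v\in S),\qquad \log|H_n|_v\le0\quad(v\notin S).
\]
Fix $r\ge1$, take $h$ as in Step 1, and write $e=\deg h$ and $hf=\sum b_nu^n$. There is a number $C_r\ge1$ such that $|b_n|_w\le C_r\,r^{-n}$ for all $n$.

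Unitriangular column operations replace the entry $a_{i+j}$ by $b_{i+j}$ in every column $j\ge e$. The entries in the first $e$ columns have absolute value at most $C^{n+e}$. Those in a column $j\ge e$ have absolute value at most $C_r\,r^{-j}$. Hence
\[
\log|H_n|_w\le-\tfrac12n^2\log r+O(n),
\]
where the implied constant depends on $r$.

Choose $r$ with $\tfrac12\log r>|S|\log C$. If $H_n\ne0$ and $n$ is large, these estimates give $\sum_v\log|H_n|_v<0$, contrary to \eqref{eq:product}. So $H_n=0$ for all large $n$. By Kronecker's criterion, $f$ is rational.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:indep}]
It suffices to prove Theorem~\ref{thm:indep}. Multiplying each $f_i$ by a power of $u$ changes neither the hypotheses nor the conclusion. So we may assume that $f_i\in K[[u]]$.

Suppose that the conclusion fails, and let $r$ be least with this property. Then there is a nontrivial relation over $K[u]$, while the series attached to $f_1,\dots,f_{r-1}$ are algebraically independent.

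By Corollary~\ref{cor:fg}, we can choose a finitely generated field $k\subset K$ containing all of the following:
\begin{itemize}
\item the $q_i$ and the coefficients of the $f_i$;
\item the coefficients of the equations \eqref{eq:explicit} for the $f_i$;
\item the coefficients of the relation, and the elements of $\Lambda$ that occur in it.
\end{itemize}
Extend $q_1,\dots,q_r$ to a transcendence basis of $k$. Put $q=q_r$, and let $t_1,\dots,t_d$ be the other elements of this basis. We are now in the setting \eqref{eq:setting}. The elements $q_1,\dots,q_{r-1}$ and those of $\Lambda\cap k$ are constants.

For $i<r$, Proposition~\ref{prop:tame}, applied to the group generated by $q_i$, shows that $f_i$ is tame. Hence the relation is a polynomial equation for the series $(\delta^jf_r)(\lambda u)$ with tame coefficients. These coefficients are not all zero, by the minimality of $r$. By Proposition~\ref{prop:tame}, $f_r$ is tame. By Proposition~\ref{prop:rational} it is rational, which is a contradiction.
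\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Let
\begin{equation}\label{eq:relation}
\sum_\alpha B_\alpha\prod_j(\delta^jf)^{\alpha_j}=0
\end{equation}
be a nontrivial relation with $B_\alpha\in\cL$. Write the finitely many series $B_\alpha$ in the form \eqref{eq:L} with a common $\Delta$. By Corollary~\ref{cor:fg}, there is a finitely generated field $F\subset\KK$ such that $\Delta\in F[q]$ and $f\in F(q)[[u]]$. We may also assume that the $q$-difference equations satisfied by $f$ in the hypotheses are defined over $F(q)$.

The coefficients of the $B_\alpha$ lie in the subring $\KK\otimes_FF(q)$ of $\KK(q)$. Choose an $F$-linear map $\eta\colon\KK\to F$ such that $\eta\otimes1$ does not annihilate all these coefficients. Apply $\eta\otimes1$ to each coefficient of \eqref{eq:relation}. This gives a nontrivial relation of the same form, in which the $B_\alpha$ are series \eqref{eq:L} over $F$.

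Take $k=F(q)$, and let $t_1,\dots,t_d$ be a transcendence basis of $F$. The places of $k$ are given by the monic irreducible polynomials of $F[q]$, together with $q=\infty$. The new series $B_\alpha$ are clearly tame. So $f$ is tame, by Proposition~\ref{prop:tame}.

By Proposition~\ref{prop:finite}, the coefficients of $f$ have their poles in a fixed finite set. Condition (T1), at these places and at infinity, now shows that $f\in\cL$. The last assertion follows from Proposition~\ref{prop:rational}, applied to $q$ or to $q^{-1}$.
\end{proof}

\section{$q$-Grammars}\label{sec:grammar}

We now translate a $q$-grammar into a system of $q$-difference equations and apply Theorem~\ref{thm:L}. We use the notation of \cite{HJX}.

\subsection{The system of a $q$-grammar}
Let $G=(S,R,\rho)$ be a $q$-grammar over $\KK$, with a finite set $S$ of master variables. Each $s\in S$ gives letters $s_0,s_1,\dots$, and the operator $\uparrow$ raises every index by one. We call $G$ \emph{shift-invariant} if
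\[
R(s_{i+1})=q\uparrow R(s_i)\qquad(s\in S,\ i\ge0).
\]
This is the hypothesis under which the $q$-grammatical calculus of \cite{HJX} is developed.

Let $\phi$ be a master-linear evaluation with values in $\KK$, so that $\phi(s_i)$ does not depend on $i$. Letters that are inverted must have nonzero values. Let $D$ be the $q$-derivative of $G$. For an expression $w$, put
\[
P_n(q)=\phi(D^nw),\qquad \gen(w;u)=\sum_{n\ge0}P_n(q)\frac{u^n}{(q;q)_n},
\]
where $(q;q)_n=(1-q)(1-q^2)\cdots(1-q^n)$.

For a shift-invariant grammar, it is shown in \cite[Section 4.2]{HJX} that $w\mapsto\gen(w;u)$ is a homomorphism of $\KK[q]$-algebras, and that
\[
\gen(\uparrow w;u)=\gen(w;qu),\qquad
\gen(w;u)-\gen(w;qu)=u\gen(Dw;u).
\]
Put $Y_s=\gen(s_0;u)$ and $Y=(Y_s)_{s\in S}$. Then
\begin{equation}\label{eq:system}
Y_s-\sigma Y_s=u\,r_s(Y,\sigma Y,\dots,\sigma^mY)\qquad(s\in S).
\end{equation}
Here $r_s$ is the commutative image of $R(s_0)$, and $m\ge1$ bounds the indices that occur in these rules. Every series $\gen(w;u)$ is a Laurent polynomial in finitely many of the $\sigma^jY_s$.

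\begin{Definition}
A shift-invariant grammar is \emph{explicit} if one of the following conditions holds.
\begin{itemize}
\item[(E1)] Each $r_s$ is a polynomial of total degree at most one in the letters of index $0$.
\item[(E2)] Each $r_s$ involves only letters of index $0$.
\end{itemize}
\end{Definition}

The grammars of \cite{HJX} for the $q$-tangent, $q$-secant, $q$-inv-Eulerian, $q$-Roselle and $q$-Andr\'e polynomials all satisfy (E1). Their grammar for the major index is not shift-invariant, and our results do not apply to it. Every finite polynomial grammar in Chen's sense has a $q$-analogue satisfying (E2): attach the index $j$ to every letter of the rule for $s_j$, and multiply by $q^j$.

\subsection{Closed forms}

\begin{Theorem}\label{thm:grammar}
Let $G$ be a shift-invariant $q$-grammar and let $f=\gen(w;u)$. Consider the following statements.
\begin{itemize}
\item[(a)] $f$ is a rational function of $u$.
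\item[(b)] $f$ is differentially algebraic over $\KK(q,u)$.
\item[(c)] $f$ is differentially algebraic over $\cL$.
\item[(d)] There is a nonzero $\Delta\in\KK[q]$ such that $\Delta^{n+1}P_n/(q;q)_n$ is a polynomial for all $n$, of degree $O(n)$.
\end{itemize}
Then {\rm(a)} $\Rightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)} $\Leftrightarrow$ {\rm(d)}. If $G$ is explicit, all four statements are equivalent.
\end{Theorem}

\begin{proof}
Statement (d) says that $f\in\cL$. So (a) $\Rightarrow$ (b) $\Rightarrow$ (c) and (d) $\Rightarrow$ (c) are clear. It remains to check the hypotheses of Theorem~\ref{thm:L}.

Regard \eqref{eq:system} as a system for $Y$ over the field
\[
E=\KK(q,u)(\sigma Y,\dots,\sigma^mY).
\]
Its Jacobian matrix at $Y$ is the identity modulo $u$, so it is invertible. Hence the $Y_s$ are algebraic over $E$. Shifting this statement, we see that finitely many of the $\sigma^jY_s$ always generate a field of transcendence degree at most $m|S|$ over $\KK(q,u)$. Therefore $f$ is $q$-algebraic.

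Under (E1) the system is linear in $Y$, so each $Y_s$ lies in $E$. For every $M\ge m$, the field $\KK(q,u)(Y,\dots,\sigma^MY)$ is then stable under $\sigma^{-1}$. It contains $f$ when $M$ is large. By Lemma~\ref{lem:fg}, $f$ is $q^{-1}$-explicit.

Under (E2), the field $\KK(q,u)(Y)$ is stable under $\sigma$ and contains $f$. So $f$ is $q$-explicit.
\end{proof}

Thus an explicit $q$-grammar has a classical closed form only when its generating function is rational. The rational case does occur. The rule $x_j\to q^jx_jx_{j+1}$, with $\phi(x_j)=1$ and $w=x_0$, gives $P_n=(q;q)_n/(1-q)^n$.

Condition (d) can often be refuted from the classical polynomials $P_n(1)$ alone. The next corollary does not require $G$ to be explicit.

\begin{Corollary}\label{cor:test}
Let $G$ be shift-invariant over $\KK=\QQ(\mathbf z)$, where $\mathbf z$ is a finite set of indeterminates. Suppose that $P_n\in\ZZ[\mathbf z][q]$ for all $n$, and that $P_p(1)\not\equiv0\pmod p$ for infinitely many primes $p$. Then $\gen(w;u)$ is differentially transcendental over $\cL$.
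\end{Corollary}

\begin{proof}
Suppose that (d) holds. The polynomial $\Phi_p=1+q+\dots+q^{p-1}$ is irreducible over $\KK$ and divides $(q;q)_p$. For large $p$ it does not divide $\Delta$, so it divides $P_p$. Since $\Phi_p$ is monic, the quotient lies in $\ZZ[\mathbf z][q]$. Setting $q=1$ shows that $p$ divides $P_p(1)$, contrary to the hypothesis.
\end{proof}

\begin{Example}\label{ex:families}
Keep the variables $x,y,z,e,\beta$ of \cite{HJX} as indeterminates. At $q=1$, each of the following monomials has coefficient $1$ in $P_n$:
\begin{itemize}
\item $x^ny$, for the $q$-inv-Eulerian polynomials;
\item $ez^n\beta^n$, for the cycle $q$-Roselle polynomials;
\item $xy^n$, for both kinds of $q$-Andr\'e polynomials.
\end{itemize}
By Corollary~\ref{cor:test}, all four generating functions are differentially transcendental over $\cL$.
\end{Example}

\section{The $q$-grammar for Andr\'e permutations}\label{sec:andre}

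The closed forms in \cite{HJX} for the $q$-Eulerian and $q$-tangent polynomials are rational expressions in $q$-exponential series. Such series are \emph{$q$-holonomic}, that is, they satisfy linear $q$-difference equations with rational coefficients. We show that no expression of this type exists for the $q$-Andr\'e I polynomials $E^I_n(q;x,y)$.

Their grammar has the rules $x_j\to q^jx_jy_{j+1}$ and $y_j\to q^jx_j$. Let $\KK=\QQ(x,y)$, and put $X=\gen(x_0;u)$ and $Y=\gen(y_0;u)$. By \cite[Section 6.1]{HJX},
\[
X=\sum_{n\ge0}E^I_{n+1}(q;x,y)\frac{u^n}{(q;q)_n}
=x+xy\,\frac{u}{(q;q)_1}+(xy^2+qx^2)\frac{u^2}{(q;q)_2}+\cdots .
\]

\begin{Theorem}\label{thm:andre}
Let $K$ be any field containing $\KK(q)$. There are no $q$-holonomic series $Z_1,\dots,Z_r\in K((u))$ such that $X\in K(u)(Z_1,\dots,Z_r)$.
\end{Theorem}

The proof follows the poles of the iterates, as in the singularity confinement test for discrete equations \cite{GRP}.

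\begin{proof}
Put $u_n=q^{-n}u$, $X_n=X(u_n)$ and $Y_n=Y(u_n)$. The system \eqref{eq:system} becomes
\begin{equation}\label{eq:andre}
X_{n+1}=\frac{X_n}{1-u_{n+1}Y_n},\qquad Y_{n+1}=Y_n+u_{n+1}X_{n+1}.
\end{equation}
By Example~\ref{ex:families}, $X$ is transcendental over $\KK(q,u)$, hence also over $K(u)$. Since $uX=Y-\sigma Y$, every $Y_n$ is transcendental over $K(u)$.

Suppose that $X\in L=K(u)(Z_1,\dots,Z_r)$. After adding shifts to the list, we may assume that the $K(u)$-span of the $Z_i$ is stable under $\sigma$. This span has finite dimension, so it is stable under $\sigma^{-1}$ as well. By \eqref{eq:andre}, all $X_n$ and $Y_n$ lie in $L$. Write $Y$ as a quotient of two polynomials over $K(u)$ in the $Z_i$, of degree at most $e$. Then every $Y_n$ is such a quotient, with the same $e$.

Let $W$ be the normalization of the projective closure of the locus of $(Z_1,\dots,Z_r)$ over $K(u)$. Each $Y_n$ is a quotient of two sections of the ample bundle $\mathcal O_W(e)$. So the number of prime divisors of $W$ along which $Y_n$ has a pole is bounded independently of $n$. We show that this number is unbounded.

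Let $v$ be the valuation of a prime divisor of $W$. The $u_n$ are units for $v$. Say that $v$ is \emph{trapped} at time $n$ if $v(Y_n)<0$ and $v(X_n)\ge v(Y_n)$. We draw three consequences from \eqref{eq:andre}.

\begin{itemize}
\item[(i)] \emph{If $v$ is trapped at time $n$, then it is trapped at all later times.} Indeed, $v(X_{n+1})=v(X_n)-v(Y_n)\ge0$, so $v(Y_{n+1})=v(Y_n)<0$.

\item[(ii)] \emph{If $v(Y_n)\ge0$ and $v(X_{n+1})<0$, then $v$ is trapped at time $n+1$.} Indeed, $v(Y_{n+1})=v(X_{n+1})$.

\item[(iii)] \emph{The inequality $v(1-u_{n+1}Y_n)>0$ holds for only finitely many $n$.} This is clear if $v$ is eventually trapped, or if $v(Y_n)<0$ for all $n$. Otherwise, (ii) shows that $v(Y_n)\ge0$ and $v(X_n)\ge0$ for all large $n$. The sequence $v(X_n)$ is then eventually nonincreasing, and it drops each time the inequality holds.
\end{itemize}

Each function $1-u_{n+1}Y_n$ is transcendental over $K(u)$, so it vanishes along some prime divisor of $W$. By (iii), infinitely many distinct divisors $v$ arise in this way. All but finitely many of them satisfy $v(X_0)=0$ and $v(Y_0)\ge0$.

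For such a $v$, take the least $n$ with $v(1-u_{n+1}Y_n)>0$. By induction, $v(X_j)=0$ and $v(Y_j)\ge0$ for all $j\le n$. Hence $v(X_{n+1})<0$. By (ii) and (i), $v$ is a pole of $Y_j$ for every $j>n$. So the number of poles of $Y_j$ tends to infinity, which is a contradiction.
\end{proof}

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Overview of differential transcendence for $q$-difference equations}\label{sec:overview}

H\"older \cite{Holder} proved that the Gamma function satisfies no algebraic differential equation. Poincar\'e \cite{Poincare} constructed meromorphic solutions of systems $Y(qu)=\Phi(Y(u))$ with $\Phi$ rational. For a single equation, Ritt \cite{Ritt} showed that the nonrational, differentially algebraic solutions come from the exponential, cosine and Weierstrass functions. Di Vizio and Fernandes \cite{DF} revisited this theorem by Galois theory.

For linear equations, Ishizaki \cite{Ishizaki} treated order one, and Hardouin and Singer \cite{HS} developed a Galois theory for differential relations among solutions. Adamczewski, Dreyfus and Hardouin \cite{ADH} then proved that, when $q$ is not a root of unity, a series satisfying a linear $q$-difference equation over $\mathbb C(u)$ is rational or differentially transcendental. With Wibmer \cite{ADHW}, they proved algebraic independence for solutions of two linear equations with independent multipliers. Theorems~\ref{thm:main} and~\ref{thm:indep} remove linearity from these statements, at the price of transcendence hypotheses on the multipliers. The linear theorems are not contained in ours, since they allow algebraic multipliers.

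Non-archimedean continuation combined with a rationality criterion is an established tool for linear $q$-difference equations. It appears in the work of B\'ezivin and Boutabaa \cite{BB} and of Di Vizio \cite{DV}. Di Vizio and Hardouin \cite{DH} use the places of a function field in $q$. Section~\ref{sec:rational} follows this line of argument. Barbe and McCormick \cite{BM} study the growth of the coefficients of nonlinear $q$-algebraic series. The additional step here is the comparison of the two sets of poles in Propositions~\ref{prop:tame} and~\ref{prop:finite}. It supplies the integrality that the rationality criterion needs, without using linearity.

\end{document}
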